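\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\medskip Proof.\par}
\newcommand{\done}[1]{\par{\hfill This proves #1.}\par\medskip}

\begin{document}

\title{Rational Symplectic Structures, their Whitham averaging,
and Floquet exponents.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Whitham averaging of symplectic structures from weakly
nonlocal forms to rational forms, whose nonlocal part is the Green
function of a linear system with field-dependent coefficients. This class
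contains the inverses of local Poisson brackets with invertible leading
coefficient, and both the positive and the negative symplectic structures
of KdV. Under a Floquet condition on a family of $m$-phase solutions, the
Whitham system has a weakly nonlocal symplectic structure of hydrodynamic
type, even when the initial structure is not weakly nonlocal. Its
densities are the wave numbers, explicit action variables, and the Floquet
exponents. For weakly nonlocal forms the Floquet condition is automatic,
and we obtain Maltsev's averaging theorem without commuting flows, without
a constant background, and without the existence of a first correction to
the modulated wave.
\end{abstract}

\section{Introduction.}

This paper deals with symplectic operators
\begin{equation}\label{rat}
\Omega=\Omega_0+q^*\,\nabla^{-1}q,\qquad
\nabla=D+A(\varphi,\varphi_x,\dots),\qquad D=\frac d{dx},
\end{equation}
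on the space of functions $\varphi:\R\to\R^n$. Here $A$ is a local function
with values in $so(V)$, where $V$ is a finite-dimensional space with a
nondegenerate scalar product $(\,,)$ of any signature. The differential
operator $\Omega_0$ is skew-symmetric, and the differential operator $q$
takes $\R^n$-valued functions to $V$-valued ones. Their coefficients are
local, that is, smooth functions of $\varphi$ and finitely many of its
derivatives. On compactly supported $\xi,\eta$ the corresponding 2-form is
$$
\Omega(\xi,\eta)=\int\xi\cdot\Omega_0\eta\,dx+
\iint\nu(x-y)\,\big(q\xi(x),\,\Pi(x,y)\,q\eta(y)\big)\,dx\,dy ,
$$
where $\nu=\frac12\operatorname{sign}$ and $\Pi$ is the parallel transport
of $\nabla$. We call such forms rational.

The case $A=0$ gives the weakly nonlocal forms of Maltsev and Novikov
\cite{MN}. By Theorem 1 of \cite{M05}, a closed weakly nonlocal form can be
written as
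\begin{equation}\label{wnl}
\Omega=(\text{local part})+\sum_s e_s\,
\frac{\delta H^{(s)}}{\delta\varphi}\,D^{-1}\,
\frac{\delta H^{(s)}}{\delta\varphi},\qquad
H^{(s)}=\int h^{(s)}dx,\quad e_s=\pm1 .
\end{equation}
The negative symplectic structures of KdV and NLS are of this kind. The
positive ones, beginning with the inverse of the Magri bracket, are not
weakly nonlocal \cite{M05}.

Let us recall what is known about averaging. Whitham \cite{W} averaged
local Lagrangians, allowing for pseudo-phases; see also \cite{H,MP}.
Dubrovin and Novikov \cite{DN} averaged local Poisson brackets. Maltsev
\cite{M02} extended their procedure to weakly nonlocal brackets, which
yield the brackets of Ferapontov \cite{F}. Both bracket procedures use a
set of commuting local integrals. For local brackets, resonances were later
treated in \cite{M12}, and the required set of integrals was reduced in
\cite{M15}.

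The work closest to ours is Maltsev's paper \cite{M05}. It starts from a
system which is Hamiltonian with respect to (\ref{wnl}), and from a family
of $m$-phase solutions with independent wave numbers $k^\alpha$ and
frequencies $\omega^\alpha$. It constructs action variables $I_\alpha$ and
a symplectic form for the Whitham system, built from $k^\alpha$, $I_\alpha$
and the averages $\av{h^{(s)}}$. The following assumptions are used there:

(A) there are $m$ local commuting flows, Hamiltonian with respect to the
same form, which generate all the phase shifts;

(B) the family contains a constant solution, which the modulations approach
at infinity, and the modulated phase is generic;

(C) the first correction to the modulated wave exists.

\noindent
Assumption (C) is restrictive, because for $m\ge2$ resonances in general
prevent the existence of a smooth first correction \cite{Dob,M12}.

We prove an averaging theorem for the forms (\ref{rat}) which uses none of
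(A), (B), (C). The averaged form is
\begin{equation}\label{avform}
\begin{split}
\Omega^{av}_{ij}(X,Y)={}&
\frac{\partial k^\alpha}{\partial U^i}(X)\,\nu(X-Y)\,
\frac{\partial I_\alpha}{\partial U^j}(Y)+
\frac{\partial I_\alpha}{\partial U^i}(X)\,\nu(X-Y)\,
\frac{\partial k^\alpha}{\partial U^j}(Y)\\
&+\kappa_{ss'}\,\frac{\partial\mu^s}{\partial U^i}(X)\,\nu(X-Y)\,
\frac{\partial\mu^{s'}}{\partial U^j}(Y),
\end{split}
\end{equation}
with summation over repeated indices. The $U^i$ are the parameters of the
family, $\kappa$ is a constant symmetric matrix, and the $\mu^s$ are
Floquet exponents of the linear system behind $\nabla$. Thus the
field-dependent Green function in (\ref{rat}) averages to the kernel $\nu$.

The one additional hypothesis is a Floquet condition (Definition 3). It
always holds for the forms (\ref{wnl}), so in the setting of \cite{M05}
nothing replaces (A)--(C). For other forms it is a real assumption. We
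verify it for one-phase families with regular monodromy, and for the
finite-gap families of KdV of any genus. As in \cite{M05}, the results
concern the Whitham equations themselves, and no approximation of exact
solutions is asserted. We define (\ref{avform}) by explicit formulas, which
agree with those of \cite{M05} in the weakly nonlocal case. The description
of the averaged form as a weak limit, given there, is neither used nor
extended.

In Chapter 2 we bring (\ref{rat}) to a normal form. Chapter 3 introduces the
Whitham system and the Floquet condition. In Chapter 4 we remove the small
denominators and construct a flat connection over the whole family.
Chapter 5 contains the main result, Theorem 2. In Chapter 6 we relate
(\ref{avform}) to Ferapontov brackets and treat KdV.

\section{Closed rational Symplectic Forms and their normal form.}

We write $f'$ for the linearization of a local function $f$, and $\delta$
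for the exterior derivative in the variables $\varphi,\varphi_x,\dots$. It
commutes with $D$. The operator $q$ is also regarded as a $V$-valued 1-form
in these variables.

A {\it pair} over $\varphi$ consists of smooth functions $(\xi,p)$ with
$\nabla p=q\xi$. The pair is {\it admissible} if $\xi$ and $p$ have compact
support. Varying the equation $\nabla p=q\xi$ and integrating by parts, we
find for three admissible pairs that $d\Omega(\xi_1,\xi_2,\xi_3)=\int\tau\,dx$,
where
\begin{equation}\label{tau}
\tau=\tau_0(\xi_1,\xi_2,\xi_3)+\sum_{cycl}\Big[
\big(\delta q(\xi_1,\xi_2),p_3\big)+\big(p_2,\delta A(\xi_1)p_3\big)\Big]
\end{equation}
and $\tau_0$ is a skew-symmetric density of $d\Omega_0$.

\head{Definition 1.}
{\it The form (\ref{rat}) is closed if $\int\tau\,dx=0$ for all admissible
pairs. It is irreducible if, for at least one function $\varphi^0$ on a
compact interval, the equations $\nabla\psi=0$, $q^*\psi=0$ imply $\psi=0$.
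A local system
\begin{equation}\label{syst}
\varphi_t=Q(\varphi,\varphi_x,\dots)
\end{equation}
is Hamiltonian, with the local Hamiltonian $H=\int h\,dx$, if there is a
local function $b_0$ such that}
\begin{equation}\label{ham0}
\nabla b_0=qQ,\qquad \Omega_0Q+q^*b_0=\delta H/\delta\varphi .
\end{equation}

This way of handling $\nabla^{-1}$ comes from the theory of Dirac
structures \cite{Dor,DSK}. Closed forms (\ref{wnl}) with linearly
independent $\delta H^{(s)}/\delta\varphi$ are closed and irreducible in
this sense, and (\ref{ham0}) is then the Hamiltonian condition of
\cite{M05}.

Another example is $J^{-1}$, where $J$ is a local Hamiltonian operator of
order $d\ge1$ with invertible leading coefficient. Write $Jf=\xi$ as a
first order system $\nabla p_f=q\xi$ for $p_f=(f,\dots,D^{d-1}f)$. The
Lagrange identity $f\cdot Jg+g\cdot Jf=D(p_f,p_g)$ defines a nondegenerate
scalar product preserved by $\nabla$, and gives $q^*p_f=f$. In an
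orthonormal frame we get $J^{-1}=q^*\nabla^{-1}q$. This form is
irreducible, and its closedness is the Jacobi identity for $J$.

\head{Lemma 1.}
{\it Let (\ref{rat}) be irreducible.

1) Let $u$ be an expression with values in tensors over $V$, local in
$\varphi$, and linear in a finite jet of $\xi$ and in $p$. It may depend on
further pairs. If $\nabla u=0$ for all pairs $(\xi,p)$, then $u=0$
identically.

2) If the form is closed, then $\tau=D\sigma$ on all pairs. Here $\sigma$ is
local in $\varphi$, and is a skew-symmetric trilinear form in the data
(finite jet of $\xi_i$, value of $p_i$), $i=1,2,3$.}

\pf
Prescribe $l$-jets of $\varphi,\xi$ and a value of $p$ at $x=0$. Extend
$\varphi$ and $\xi$ by their Taylor polynomials times a cut-off function.
Farther away, insert copies of $\varphi^0$ on two intervals
$\Delta_-$ and $\Delta_+$, one on each side. The map
$\xi\mapsto\int\Pi(x_0,y)\,q\xi(y)\,dy$, on functions supported in
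$\Delta_\pm$, is onto $V$, since a vector orthogonal to its image gives a
solution of $\nabla\psi=0$, $q^*\psi=0$. We can therefore correct $\xi$ on
$\Delta_\pm$ so that $p$ has compact support. Fixing right inverses of these
two maps, we get a {\it standard extension} of the data to an admissible
pair. It is smooth in the jet of $\varphi$ and linear in the other data.

On the standard extension $u$ is parallel and compactly supported, so it
vanishes. This gives 1).

For 2), let $l$ bound the orders of the derivatives in $A$, $q\xi$ and
$\tau$. Using the standard extensions, put
$\sigma=\int_{-\infty}^0\tau\,dx=-\int_0^\infty\tau\,dx$. Now take any
$\varphi$ and any three admissible pairs. Keep them for $x\le0$, and join
$\varphi,\xi_i$ by a cut-off on $[0,\eta]$ to the standard extensions of
their data at $0$. The $l$-jets agree at $0$, so on $x\ge0$ the joined
functions tend to the standard ones in $C^l$ as $\eta\to0$. The $p_i$ then
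converge uniformly on bounded intervals, and admissibility is restored by
corrections on $\Delta_+$ which tend to zero. In the limit, closedness gives
$\int_{-\infty}^0\tau\,dx=\sigma$ for the given pairs. The same holds at
every point by translation invariance, so $\tau=D\sigma$ on admissible
pairs. These realize all finite jets, so the identity holds on all pairs.
\done{Lemma 1}

A Lie algebra is called quadratic if it has an invariant nondegenerate
scalar product. The next theorem is preparatory, and takes the place of
Theorem 1 of \cite{M05}. The model operator $(D+\ad a)^{-1}$ in it is the
inverse of the current algebra bracket of the Wess--Zumino--Witten theory
\cite{Wi}. The structure equations in the proof are of the kind known for
regular Courant algebroids \cite{CSX}.

\head{Theorem 1.}
{\it For a closed irreducible form (\ref{rat}) there are a quadratic Lie
algebra $\g$ and local functions $a\in\g$, $c\in\R^n$ such that
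\begin{equation}\label{nf}
\Omega=\Omega_1+a'^*\,(D+\ad a)^{-1}a',\qquad \Omega_1=c'^*-c' .
\end{equation}
For each Hamiltonian system (\ref{syst}) there is a local $b\in\g$ with
\begin{equation}\label{ham}
a'Q=Db+[a,b],\qquad \Omega_1Q+a'^*b=\delta H/\delta\varphi .
\end{equation}
For the forms (\ref{wnl}) one can take $\g$ abelian and $a=(h^{(s)})$.}

\pf
I) Decompose $\sigma$ by its degree in the $p_i$:
$$
\sigma=\sigma_3(p_1,p_2,p_3)+\sum_{cycl}\Big[\big(p_2,\Gamma(\xi_1)p_3\big)
+\big(\Theta(\xi_1,\xi_2),p_3\big)\Big]+\sigma_0 .
$$
Here $\Gamma$ is a local 1-form with values in $so(V)$, and $\Theta$ is a
local 2-form with values in $V$. Define a skew bracket on $V$ by
$\sigma_3=(p_2,[p_1,p_3])$, and put $\delta_\Gamma=\delta+\Gamma$. The terms
of degrees $3,2,1$ in $\tau=D\sigma$ give
\begin{equation}\label{str}
\nabla\sigma_3=0,\qquad \delta A=\ad q+\nabla\Gamma,\qquad
\delta_\Gamma q=\nabla\Theta .
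\end{equation}
The second equation says that
$\delta_\Gamma\nabla-\nabla\delta_\Gamma=\ad q$. Applying this to $\sigma_3$
we get, for any pair,
$$
\nabla\big((\delta_\Gamma\sigma_3)(\xi)+(\ad p)\cdot\sigma_3\big)=0 .
$$
By Lemma 1, $\delta_\Gamma\sigma_3=0$ and $(\ad p)\cdot\sigma_3=0$. The last
equality is the Jacobi identity.

Let $R=\delta\Gamma+\Gamma\wedge\Gamma$. Then
$-\nabla R=\delta_\Gamma(\delta A-\nabla\Gamma)=\nabla\ad\Theta$, so
$R=-\ad\Theta$ by Lemma 1. Next,
$\nabla\delta_\Gamma\Theta=R\wedge q-[q,\Theta]=0$, so
$\delta_\Gamma\Theta=0$.

II) Let $\mathcal E$ be the Euler vector field of the jet space. Parallel
transport of $\delta_\Gamma$ along rays gives an orthogonal change of frame
in $V$, local in $\varphi$, after which $i_{\mathcal E}\Gamma=0$. It does not
change $\Omega$. Since $\delta_\Gamma\sigma_3=0$, the bracket is now
constant, so $V$ is a quadratic Lie algebra. Since $\nabla\sigma_3=0$, the
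values of $A$ are derivations of it.

The Lie derivative $L_{\mathcal E}$ is invertible on smooth forms of positive
degree. Define a 1-form $w$ by $L_{\mathcal E}w=-i_{\mathcal E}\Theta$; then
$i_{\mathcal E}w=0$. Contracting $R=-\ad\Theta$ with $\mathcal E$ gives
$\Gamma=\ad w$. The form $\Theta+\delta w+\frac12[w,w]$ is annihilated by
$i_{\mathcal E}$ and by $\delta_\Gamma$, hence by $L_{\mathcal E}$, and so it
is zero. Now (\ref{str}) gives
$$
\delta A=\ad(q+\nabla w),\qquad
\delta(q+\nabla w)=\nabla\big(\Theta+\delta w+\tfrac12[w,w]\big)=0 .
$$
Therefore $q+\nabla w=\delta a$ and $A=A_0+\ad a$, where $a$ is local and
$A_0$ is a constant skew derivation. In operator notation,
$$
\Omega=\Omega_1+a'^*\nabla^{-1}a',\qquad \Omega_1=\Omega_0-q^*w+w^*a' .
$$
For $b=b_0+wQ$ the relations (\ref{ham0}) become
\begin{equation}\label{ham1}
a'Q=Db+A_0b+[a,b],\qquad \Omega_1Q+a'^*b=\delta H/\delta\varphi .
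\end{equation}

III) We show that $\Omega_1$ is closed. The new representation has the same
admissible $\xi$, and $a'^*\psi=q^*\psi$ for parallel $\psi$. It is thus
closed and irreducible. Its density (\ref{tau}) is $\tau_1+D\sigma_3$, where
$\tau_1$ is the density of $d\Omega_1$. By Lemma 1,
$\tau_1=D\tilde\sigma$. Take $(0,\psi)$, with $\nabla\psi=0$, as the first
pair. Then $D\tilde\sigma=0$, and so $\tilde\sigma=0$ by Lemma 1. Hence
$\tilde\sigma$ does not contain the $p_i$, and $\int\tau_1dx=0$ for all
compactly supported $\xi_i$. The homotopy formula for closed local forms
\cite{Dor} gives $\Omega_1=c'^*-c'$ with
$c=-\int_0^1s\,\Omega_1[s\varphi]\,\varphi\,ds$.

IV) To absorb $A_0$ we use the double extension of Medina and Revoy
\cite{MR}. Put $\g=\R z_+\oplus V\oplus\R z_-$, where $z_\pm$ are isotropic
and orthogonal to $V$, $(z_+,z_-)=1$, $z_-$ is central, and
$$
[z_+,u]_\g=A_0u,\qquad [u,v]_\g=[u,v]+(A_0u,v)\,z_-,\qquad u,v\in V .
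$$
Replace $a$ by $z_++a-\big(c\cdot\varphi_x+\frac12(a,a)\big)z_-$, and $b$ by
$b+b_-z_-$. The new $a'\xi$ lies in the ideal $V\oplus\R z_-$, to which
$z_-$ is orthogonal. So (\ref{nf}) holds, and in (\ref{ham}) only the
$z_-$-component of the first equation remains to be checked. Modulo total
$x$-derivatives, (\ref{ham1}) gives
$$
(A_0a,b)\equiv-\tfrac12(a,a)_t-(Da,b),\qquad
(Da,b)\equiv(c\cdot\varphi_x)_t ,
$$
on pairing its two equations with $a$ and $\varphi_x$ respectively. Hence a
local $b_-$ exists with
$Db_-+(A_0a,b)=-\big(c\cdot\varphi_x+\frac12(a,a)\big)_t$, as required.

Finally, for (\ref{wnl}) take $a=(h^{(s)})$ and the scalar product
$\operatorname{diag}(e_s)$. The form $a'^*D^{-1}a'$ is closed, being the
pull-back of a constant form, and it differs from (\ref{wnl}) by a local
form. This gives (\ref{nf}), and (\ref{ham}) follows as in II).
\done{Theorem 1}

From now on only (\ref{nf}) and (\ref{ham}) are used. These relations are
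preserved under linear combinations of forms, with the direct sum of the
Lie algebras.

\section{Multiphase solutions, the Whitham system, and the Floquet
condition.}

Consider a smooth family of solutions of (\ref{syst}),
\begin{equation}\label{fam}
\varphi=\Phi\big(k(U)x+\omega(U)t+\theta_0,\,U\big),\qquad
\Phi:\T^m\times\M\to\R^n ,
\end{equation}
where $\T=\R/2\pi\mathbb Z$ and $\M$ is a ball in $\R^N$. As in \cite{M05},
the $k^\alpha$ and $\omega^\alpha$ are assumed independent, and we include
them among the coordinates $U^i$. All statements are local in $U$, so $\M$
may be shrunk. We write $\partial_\alpha=\partial/\partial\theta^\alpha$ and
$\Phi_\alpha=\partial_\alpha\Phi$, and $\av{\cdot}$ denotes the mean over
$\T^m$. Local functions and operators are evaluated on the family by
replacing $D$ with $k\cdot\partial=k^\alpha\partial_\alpha$.

Let $U(X,T)$ satisfy $k_T=\omega_X$. Then the operators
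$$
D_x=k\cdot\partial+\epsilon\,\partial_X,\qquad
D_t=\omega\cdot\partial+\epsilon\,\partial_T
$$
commute with each other and with $\partial_\alpha$. For
$\phi=\Phi(\theta,U(X,T))+\epsilon\Psi(\theta,X,T)$, with any smooth
periodic $\Psi$, we have
\begin{equation}\label{res}
D_t\phi-Q(\phi,D_x\phi,\dots)=\epsilon\,(\hat L\Psi-f)+O(\epsilon^2),
\qquad \hat L=\omega\cdot\partial-Q' ,
\end{equation}
where $f$ is linear in $U_X$ and $U_T$. We omit a slow phase shift, since it
does not enter the Whitham equations (\cite{M05}, Lemma 1). The following
definition is taken from \cite{M12}.

\head{Definition 2.}
{\it The (regular) Whitham system consists of the equations $k_T=\omega_X$
and $\av{\chi\cdot f}=0$, where $\chi$ runs over the solutions of
$\hat L^*\chi=0$ which are smooth on $\T^m\times\M$.}
\medskip

These equations are necessary for the solvability of $\hat L\Psi=f$. Thus
everything derived from them holds, in particular, under assumption (C).

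On the family put $\nabla_x=k\cdot\partial+\ad a$ and
$\nabla_t=\omega\cdot\partial+\ad b$. By (\ref{ham}),
\begin{equation}\label{zc}
k\cdot\partial\,b-\omega\cdot\partial\,a+[a,b]=0 .
\end{equation}
Let $\mathcal G$ be a connected Lie group with Lie algebra $\g$.

\head{Definition 3.}
{\it We call (\ref{fam}) a Floquet family if there are smooth functions
$v_1,\dots,v_r:\T^m\times\M\to\g$ such that

1) $\nabla_xv_s=\nabla_tv_s=0$;

2) near each point $v_s=\Ad_G t_s$, where $G(\theta,U)\in\mathcal G$ is
smooth and $t_1,\dots,t_r$ is a fixed basis of a maximal abelian subalgebra
$\ft\subset\g$.

We put $\kappa_{ss'}=(v_s,v_{s'})=(t_s,t_{s'})$.}

\head{Proposition 1.}
{\it 1) If $\g$ is abelian, every family is a Floquet family.

2) Let $m=1$ and $k\ne0$, and let $K(U)\in\mathcal G$ be the monodromy of
$k\partial_\theta+a$. Suppose that the fixed space $\ft$ of $\Ad K(U_0)$ is a
maximal abelian subalgebra on which the scalar product is nondegenerate.
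Then the family is a Floquet family near $U_0$.}
\medskip

For semisimple $\g$ the hypothesis of 2) holds whenever $K(U_0)$ lies in the
open dense set of regular elements of $\mathcal G$.

\pf
In 1) take for $v_s$ a constant basis of $\g$.

In 2) let $kY_\theta Y^{-1}=-a$ and $Y(0)=1$, so that
$Y(\theta+2\pi)=Y(\theta)K$. Put $K_0=K(U_0)$. The map
$(Z,S)\mapsto e^ZK_0e^Se^{-Z}$ on $\ft^\perp\times\ft$ has at zero the
invertible differential $(\Ad K_0^{-1}-1)Z+S$. So $K(U)$ has this form, with
smooth $Z(U)$ and $S(U)$. The functions $v_s=\Ad(Ye^Z)t_s$ are then periodic
solutions of $\nabla_xv=0$. Near $U_0$ they span all such solutions, because
the dimension of the fixed space is upper semicontinuous. By (\ref{zc}),
$b-(\omega/k)a$ is one of these solutions. It therefore commutes with $v_s$,
and $\nabla_tv_s=(\omega/k)\nabla_xv_s=0$.
\done{Proposition 1}

\section{The flat connection over the family and some technical Lemmas.}

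In \cite{M05} the commuting flows serve to invert $k\cdot\partial$ on the
torus. The next lemma makes them unnecessary. Its division step is the
Hadamard argument used for integrable systems by Roy \cite{Roy}. The
vanishing on resonances, which that argument needs, comes here from the
independence of $k$ and $\omega$.

\head{Lemma 2.}
{\it Let $y,z$ be smooth functions on $\T^m\times\M$ with
$\omega\cdot\partial\,y=k\cdot\partial\,z$. Then there is a unique smooth
$W$ such that}
$$
k\cdot\partial\,W=y-\av y,\qquad \omega\cdot\partial\,W=z-\av z,\qquad
\av W=0 .
$$

\pf
For $\mathbf n\in\mathbb Z^m\setminus0$ the Fourier coefficients satisfy
$(\mathbf n\cdot\omega)\,y_{\mathbf n}=(\mathbf n\cdot k)\,z_{\mathbf n}$. On
the hyperplane $\mathbf n\cdot k=0$ the function $\mathbf n\cdot\omega$ is
nonzero on a dense set. So $y_{\mathbf n}$ vanishes on this hyperplane, and
$W_{\mathbf n}=y_{\mathbf n}/(i\,\mathbf n\cdot k)$ is smooth.

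Let $B\subset\M$ be compact, with closed $d$-neighbourhood $B_d\subset\M$.
Let $e=\mathbf n/|\mathbf n|$, regarded as a vector in the $k$-coordinates,
and let $s=e\cdot k$. At the points of $B$ with $|s|<d$ we have
$$
\frac{y_{\mathbf n}(U)}{s}=\int_0^1(\partial_ey_{\mathbf n})(U-tse)\,dt ,
$$
and at the other points we divide by $s$ directly. Hence
$\|W_{\mathbf n}\|_{C^l(B)}\le{\rm const}\,\|y_{\mathbf n}\|_{C^{l+1}(B_d)}$,
with a constant independent of $\mathbf n$. The right side decays faster
than any power of $|\mathbf n|$, so
$W=\sum W_{\mathbf n}e^{i\mathbf n\cdot\theta}$ is smooth. The relation
$i(\mathbf n\cdot\omega)W_{\mathbf n}=z_{\mathbf n}$ and the uniqueness hold
off the hyperplanes, and everywhere by continuity.
\done{Lemma 2}

\head{Lemma 3.}
{\it For a Floquet family there are a smooth $\g$-valued form
$\rho=\rho_\alpha d\theta^\alpha+u_i\,dU^i$ on $\T^m\times\M$ and smooth
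functions $\mu^s(U)$, $\zeta^s(U)$ such that}
\begin{equation}\label{flat}
d\rho+\tfrac12[\rho,\rho]=0,\qquad dv_s+[\rho,v_s]=0,
\end{equation}
\begin{equation}\label{ab}
a=k^\alpha\rho_\alpha+\mu^sv_s,\qquad
b=\omega^\alpha\rho_\alpha+\zeta^sv_s .
\end{equation}

\pf
The local forms $-dG\,G^{-1}$ satisfy the second equation in (\ref{flat}),
and a partition of unity gives a global form $\rho$ with this property. Its
curvature commutes with all $v_s$, and so do $a-k^\alpha\rho_\alpha$ and
$b-\omega^\alpha\rho_\alpha$. As $\ft$ is maximal abelian, these three
quantities equal $B^sv_s$, $y^sv_s$ and $z^sv_s$ respectively. The 2-forms
$B^s$ are closed by the Bianchi identity. Equation (\ref{zc}) becomes
$$
B^s_{\alpha\beta}\,k^\alpha\omega^\beta+k\cdot\partial\,z^s
-\omega\cdot\partial\,y^s=0 .
$$
Averaging gives $\av{B^s_{\alpha\beta}}k^\alpha\omega^\beta=0$. The numbers
$\av{B^s_{\alpha\beta}}$ are, up to a factor, periods of a closed form, so
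they do not depend on $U$. Since $(k,\omega)$ fills an open set, they vanish.
Thus $B^s=d\beta^s$, and $\rho-\beta^sv_s$ is flat.

For this new $\rho$ we have $\omega\cdot\partial\,y^s=k\cdot\partial\,z^s$.
Take $W^s$ from Lemma 2 and add $v_s\,dW^s$ to $\rho$. This preserves
(\ref{flat}) and gives (\ref{ab}), with $\mu^s=\av{y^s}$ and
$\zeta^s=\av{z^s}$.
\done{Lemma 3}

On the universal covering we can write $\rho=-dG\,G^{-1}$ with
$v_s=\Ad_Gt_s$. The equations $\psi_x+a\psi=0$, $\psi_t+b\psi=0$ then have
the solution $G\exp\big(-(\mu^sx+\zeta^st)t_s\big)$. For this reason we call
$\mu^s$ and $\zeta^s$ the Floquet exponents.

Put $\nabla_\alpha=\partial_\alpha+\ad\rho_\alpha$. These operators commute,
and they are skew-symmetric with respect to $\av{(\,,)}$. From (\ref{flat})
and (\ref{ab}) we get
\begin{equation}\label{rel}
\nabla_\alpha v_s=0,\qquad
\frac{\partial\rho_\alpha}{\partial U^i}=\nabla_\alpha u_i,\qquad
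\nabla_x\rho_\alpha=\partial_\alpha a,\qquad
\nabla_t\rho_\alpha=\partial_\alpha b .
\end{equation}
Below, $d$ denotes the differential in $U$ alone, and
$\gamma_{\alpha s}=\av{(\rho_\alpha,v_s)}$.

\head{Lemma 4.}
{\it There are functions $E_{\alpha\beta}(U)$, unique up to a constant
skew-symmetric matrix, such that
\begin{equation}\label{E}
dE_{\alpha\beta}=\av{(\rho_\alpha,d\rho_\beta)},\qquad
E_{\alpha\beta}+E_{\beta\alpha}=\av{(\rho_\alpha,\rho_\beta)} .
\end{equation}
They satisfy
\begin{equation}\label{da}
\begin{split}
\av{(\rho_\alpha,da)}&=d\big(E_{\alpha\beta}k^\beta+\gamma_{\alpha s}\mu^s\big)
+E_{\beta\alpha}\,dk^\beta,\\
\av{(v_s,da)}&=\kappa_{ss'}\,d\mu^{s'}+\gamma_{\beta s}\,dk^\beta .
\end{split}
\end{equation}
The same identities hold with $(b,\omega,\zeta)$ in place of $(a,k,\mu)$.}

\pf
By (\ref{rel}), the components of $d\av{(\rho_\alpha,d\rho_\beta)}$ are
$$
\av{(\nabla_\alpha u_i,\nabla_\beta u_j)-(\nabla_\alpha u_j,\nabla_\beta u_i)}
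=-\av{(u_i,[\nabla_\alpha,\nabla_\beta]u_j)}=0 .
$$
So $E_{\alpha\beta}$ exists, and the second equation in (\ref{E}) fixes the
symmetric part of the constants of integration. Next,
$$
\av{(v_s,d\rho_\alpha)}=\av{(v_s,\nabla_\alpha u_i)}\,dU^i=0,\qquad
(v_s,dv_{s'})=(v_s,[v_{s'},u_i])\,dU^i=0 .
$$
In particular $\av{(\rho_\alpha,dv_s)}=d\gamma_{\alpha s}$. Differentiating
(\ref{ab}) and using these relations, we obtain (\ref{da}).
\done{Lemma 4}

\section{The averaging of the rational Symplectic Structures.}

Consider the density $L=c\cdot\varphi_t-h+(b,a)$, in which $\varphi_t$ and
$b$ are treated as independent variables. On the family put
\begin{equation}\label{CP}
C_\alpha=\av{c\cdot\Phi_\alpha},\qquad
P_\alpha=\sum_{l\ge1}l\,\Big\langle\frac{\partial L}{\partial\varphi_{lx}}
\cdot(k\cdot\partial)^{l-1}\Phi_\alpha\Big\rangle .
\end{equation}

\head{Definition 4.}
{\it The action variables of a Floquet family and their fluxes are
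\begin{equation}\label{IF}
I_\alpha=C_\alpha+E_{\alpha\beta}k^\beta+\gamma_{\alpha s}\mu^s,\qquad
F_\alpha=-P_\alpha+E_{\alpha\beta}\omega^\beta+\gamma_{\alpha s}\zeta^s .
\end{equation}
The averaging of (\ref{nf}) is the form (\ref{avform}) with these
$I_\alpha$.}
\medskip

The form (\ref{avform}) is closed, since it is the pull-back of a constant
form under the map $U\mapsto(k,I,\mu)$. The proof of the next theorem adapts
the variational arguments of Whitham and Hayes \cite{W,H}, with $\mu^s$
playing the part of the wave numbers of pseudo-phases.

\head{Theorem 2.}
{\it Let the system (\ref{syst}) be Hamiltonian with respect to a closed
irreducible rational form, or, more generally, let it satisfy (\ref{nf}) and
(\ref{ham}). Let (\ref{fam}) be a Floquet family. Then the following holds
on all of $\M$, including the resonant values of $U$.

I) The averaged Hamiltonian density satisfies
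\begin{equation}\label{dh}
d\av h=\omega^\alpha dI_\alpha+F_\alpha\,dk^\alpha
+\kappa_{ss'}\zeta^s\,d\mu^{s'} .
\end{equation}

II) The functions $\chi_\alpha=\Omega_1\Phi_\alpha+a'^*\rho_\alpha$ and
$\hat\chi_s=a'^*v_s$ lie in the kernel of $\hat L^*$. For any $U(X,T)$ with
$k_T=\omega_X$ and any $\Psi$,
\begin{equation}\label{key}
\begin{split}
\av{\chi_\alpha\cdot(\hat L\Psi-f)}&=\partial_TI_\alpha-\partial_XF_\alpha,\\
\av{\hat\chi_s\cdot(\hat L\Psi-f)}&=
\kappa_{ss'}\big(\mu^{s'}_T-\zeta^{s'}_X\big).
\end{split}
\end{equation}

III) The Whitham system has the conservation laws
\begin{equation}\label{cons}
k^\alpha_T=\omega^\alpha_X,\qquad \partial_TI_\alpha=\partial_XF_\alpha,
\qquad \kappa_{ss'}\mu^{s'}_T=\kappa_{ss'}\zeta^{s'}_X ,
\end{equation}
and it is Hamiltonian with respect to (\ref{avform}):}
\begin{equation}\label{avham}
\int\Omega^{av}_{ij}(X,Y)\,U^j_T(Y)\,dY=
\frac{\partial\av h}{\partial U^i}(X).
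\end{equation}

In (\ref{avham}) the primitives of the right sides of (\ref{cons}) are taken
to be $\omega$, $F$ and $\kappa\zeta$. Other constants of integration add to
$\av h$ a linear combination of the conserved densities. The same freedom is
present in \cite{M05}.

\pf
I) Regard $\av L$, with $D=k\cdot\partial$ and
$\varphi_t=\omega\cdot\partial\,\Phi$, as a function of the independent
arguments $\Phi(\theta)$, $b(\theta)$, $k$, $\omega$. Its variational
derivative in $\Phi$ is
$\Omega_1(\omega\cdot\partial\,\Phi)-\delta H/\delta\varphi+a'^*b$, which
vanishes on the family by (\ref{ham}). Its derivatives in $\omega^\alpha$,
$k^\alpha$ and $b$ are $C_\alpha$, $P_\alpha$ and $a$. Along the family we
therefore have
$$
d\big(\omega^\alpha C_\alpha-\av h+\av{(b,a)}\big)
=C_\alpha d\omega^\alpha+P_\alpha dk^\alpha+\av{(db,a)},
$$
that is, $d\av h=\omega^\alpha dC_\alpha-P_\alpha dk^\alpha+\av{(b,da)}$. By
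(\ref{ab}) and (\ref{da}),
$$
\av{(b,da)}=\omega^\alpha d(I_\alpha-C_\alpha)
+(F_\alpha+P_\alpha)\,dk^\alpha+\kappa_{ss'}\zeta^sd\mu^{s'} .
$$
This gives (\ref{dh}).

II) Put $\mathcal R=\hat L\Psi-f$. Denote the values of $a$ and $b$ on $\phi$,
with $D$ replaced by $D_x$, by
$$
a^\epsilon=a+\epsilon a_1+O(\epsilon^2),\qquad
b^\epsilon=b+\epsilon b_1+O(\epsilon^2).
$$
Since $D_x$ and $D_t$ commute, the first identity in (\ref{ham}) gives
$D_ta^\epsilon-D_xb^\epsilon-[a^\epsilon,b^\epsilon]=a'(D_t\phi-Q)$. In the
order $\epsilon$ this reads
\begin{equation}\label{zc1}
a'\mathcal R=a_T-b_X+\nabla_ta_1-\nabla_xb_1 .
\end{equation}
Pair (\ref{zc1}) with $v_s$ and average. The last two terms disappear by
Definition 3. Then (\ref{da}) and $k_T=\omega_X$ give the second identity in
(\ref{key}).

Now pair (\ref{zc1}) with $\rho_\alpha$. By (\ref{rel}), (\ref{da}) and
$k_T=\omega_X$,
\begin{equation}\label{one}
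\av{a'^*\rho_\alpha\cdot\mathcal R}
=\partial_T(I_\alpha-C_\alpha)-\partial_X(F_\alpha+P_\alpha)+N_\alpha,
\end{equation}
where $N_\alpha=\av{(b,\partial_\alpha a_1)+(b_1,\partial_\alpha a)}$. This
is the coefficient of $\epsilon$ in
$\av{(b^\epsilon,\partial_\alpha a^\epsilon)}$.

To compute $N_\alpha$, apply the first variation formula for $L$ to the
variation $\partial_\alpha\phi$, keeping $b=b^\epsilon$ fixed. By the second
identity in (\ref{ham}), the Euler--Lagrange expression is
$\Omega_1(D_t\phi-Q)$. Hence
\begin{multline*}
\partial_\alpha(c\cdot D_t\phi-h)+(b^\epsilon,\partial_\alpha a^\epsilon)=\\
=\partial_\alpha\phi\cdot\Omega_1(D_t\phi-Q)
+D_t(c\cdot\partial_\alpha\phi)+D_x\Sigma_\alpha ,
\end{multline*}
where
$$
\Sigma_\alpha=\sum_{l\ge1}\sum_{j=0}^{l-1}
\Big((-D_x)^j\frac{\partial L}{\partial\varphi_{lx}}\Big)\cdot
D_x^{\,l-1-j}\partial_\alpha\phi .
$$
At $\epsilon=0$, integration by parts gives $\av{\Sigma_\alpha}=P_\alpha$.
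After averaging, the outer $D_t$ and $D_x$ become $\epsilon\partial_T$ and
$\epsilon\partial_X$. Since $\Omega_1$ is skew-symmetric, the order
$\epsilon$ yields
$$
N_\alpha=-\av{\Omega_1\Phi_\alpha\cdot\mathcal R}
+\partial_TC_\alpha+\partial_XP_\alpha .
$$
Substituting this in (\ref{one}), we get the first identity in (\ref{key}).

The right sides of (\ref{key}) do not contain the arbitrary function $\Psi$.
It follows that $\hat L^*\chi_\alpha=\hat L^*\hat\chi_s=0$.

III) The functions $\chi_\alpha$ and $\hat\chi_s$ are smooth on
$\T^m\times\M$ by Lemma 3. So (\ref{key}) with $\Psi=0$ shows that
(\ref{cons}) is a part of the Whitham system. The left side of
(\ref{avham}) then equals
$$
\frac{\partial k^\alpha}{\partial U^i}F_\alpha
+\frac{\partial I_\alpha}{\partial U^i}\,\omega^\alpha
+\kappa_{ss'}\frac{\partial\mu^s}{\partial U^i}\,\zeta^{s'},
$$
which is $\partial\av h/\partial U^i$ by (\ref{dh}).
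\done{Theorem 2}

The equations (\ref{cons}) are equivalent to the Whitham system if
$\chi_\alpha,\hat\chi_s$ span the smooth kernel of $\hat L^*$. They are also
equivalent to it if the Whitham system has the form $U_T=\mathcal V(U)U_X$
and the map $U\mapsto(k,I,\kappa\mu)$ has rank $N$.

\head{Proposition 2.}
{\it For given $\Omega_1$, $a$ and $v_s$, the form $\Omega^{av}$ does not
depend on the choice of $c$, $E_{\alpha\beta}$ and $\rho$.}

\pf
The function $c$ is defined up to the variational derivative of a local
functional, and this does not affect $C_\alpha$. For the other choices it is
enough to show that they change $(k,I,\mu)$ by a constant linear map which
preserves $2k^\alpha I_\alpha+\kappa(\mu,\mu)$. This is clear for a constant
skew-symmetric addition to $E_{\alpha\beta}$.

Two forms $\rho$ differ by $\beta^sv_s$, where $\beta^s$ is closed and
$\beta^s(k\cdot\partial)$ does not depend on $\theta$. Write
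$\beta^s=l^s_\alpha d\theta^\alpha+dW^s$ on $\T^m\times\M$, with constant
$l^s_\alpha$. Then $k\cdot\partial\,W^s=0$, so $W^s$ depends only on $U$, and
$\rho_\alpha$ changes by $l^s_\alpha v_s$. We may take
$E_{\alpha\beta}+l^s_\beta\gamma_{\alpha s}+\frac12\kappa(l_\alpha,l_\beta)$
as the new $E_{\alpha\beta}$. The result is
$$
\mu\mapsto\mu-l_\alpha k^\alpha,\qquad
I_\alpha\mapsto I_\alpha+\kappa(l_\alpha,\mu)
-\tfrac12\kappa(l_\alpha,l_\beta)k^\beta ,
$$
and this map preserves the quadratic form.
\done{Proposition 2}

\head{Corollary.}
{\it For a closed weakly nonlocal form (\ref{wnl}), the conclusions of
Theorem 2 hold for every family (\ref{fam}), with
$\kappa=\operatorname{diag}(e_s)$, $\mu^s=\av{h^{(s)}}$ and
\begin{equation}\label{Iab}
I_\alpha=\av{c\cdot\Phi_\alpha}
+\frac12\sum_se_s\av{h^{(s)}\partial_\alpha W^s},\qquad
k\cdot\partial\,W^s=h^{(s)}-\av{h^{(s)}} .
\end{equation}
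Under assumption (A) these are the action variables of \cite{M05}.}

\pf
Proposition 1 applies, and by Lemma 2 we can take
$\rho_\alpha=\partial_\alpha W$. Then $\gamma_{\alpha s}=0$ and
$E_{\alpha\beta}=\frac12\av{(\partial_\alpha W,\partial_\beta W)}$, which
gives (\ref{Iab}).

For the comparison we use the notation of Theorem 6 of \cite{M05}. There
$J^{(s)}_\delta$ is the flux of $h^{(s)}$ under the commuting flow
$Q_{(\delta)}$, one has $\Phi_\alpha=\gamma^\delta_\alpha Q_{(\delta)}$, and
$T^{(s)}_\alpha=T^{(s)}\Phi_\alpha$, where
$h^{(s)\prime}\xi=\xi\cdot\delta H^{(s)}/\delta\varphi+D(T^{(s)}\xi)$. We
have
$$
\partial_\alpha W^s=\gamma^\delta_\alpha
\big(J^{(s)}_\delta-\av{J^{(s)}_\delta}\big),
$$
since both sides are smooth, have zero mean, and are taken by
$k\cdot\partial$ to $\partial_\alpha h^{(s)}$. Our primitive of $\Omega$ is
$c-\frac12a'^*D^{-1}a$. Integration by parts brings it to the form used in
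\cite{M05}, with the local part
$\tilde c=c+\frac12\sum e_sT^{(s)*}h^{(s)}$. So (\ref{Iab}) becomes
$$
\av{\tilde c\cdot\Phi_\alpha}+\frac12\sum_se_s\Big[
\gamma^\delta_\alpha\big(\av{h^{(s)}J^{(s)}_\delta}
-\av{h^{(s)}}\av{J^{(s)}_\delta}\big)-\av{h^{(s)}T^{(s)}_\alpha}\Big],
$$
which is the formula of that theorem.
\done{the Corollary}

\section{The averaged Poisson brackets and the positive Symplectic
Structures of KdV.}

It is remarked in \cite{M05} that an averaged form might fail to correspond
to a Ferapontov bracket. For nondegenerate forms and distinct characteristic
speeds this cannot happen. The argument is the usual one for commuting
Codazzi tensors, cf.\ \cite{DT}.

Let $\mathbb E=\R^{2m}\oplus(\ft/\ker\kappa)$, with the flat metric
$2\,dk^\alpha dI_\alpha+\kappa_{ss'}d\mu^sd\mu^{s'}$. Consider the maps
$\mathbf x=(k,I,\mu)$ and $\mathbf j=(\omega,F,\zeta)$ from $\M$ to
$\mathbb E$. We use the following known fact \cite{F,MN}. A nondegenerate
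submanifold of $\mathbb E$ with flat normal connection defines a Ferapontov
bracket through its metric and Weingarten operators, and the symplectic form
of this bracket is the pull-back of the constant form with the kernel $\nu$.

\head{Theorem 3.}
{\it In the setting of Theorem 2, let the metric induced by $\mathbf x$ be
nondegenerate.

1) If $\dim\mathbb E=N$, then $\Omega^{av}$ is the symplectic form of a
Dubrovin--Novikov bracket with the flat coordinates $\mathbf x$.

2) If the Whitham system has the form $U_T=\mathcal VU_X$, where $\mathcal V$
has $N$ distinct real or complex eigenvalues, then $\Omega^{av}$ is the
symplectic form of a Ferapontov bracket with at most $\dim\mathbb E-N$
nonlocal terms.}

\pf
In 1) the form is constant in the coordinates $\mathbf x$.

In 2) the laws (\ref{cons}) give $d\mathbf j=d\mathbf x\circ\mathcal V$. By
(\ref{dh}) the form $(\mathbf j,d\mathbf x)$ is closed, so $\mathcal V$ is
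self-adjoint in the induced metric. The normal component of
$d(d\mathbf x\circ\mathcal V)=0$ gives
$\mathrm{II}(\xi,\mathcal V\eta)=\mathrm{II}(\mathcal V\xi,\eta)$ for the
second fundamental form. Thus every Weingarten operator commutes with
$\mathcal V$. As $\mathcal V$ has simple spectrum, the Weingarten operators
commute with each other, and the normal connection is flat by the Ricci
equation.
\done{Theorem 3}

Let us now consider the KdV equation
$\varphi_t=6\varphi\varphi_x-\varphi_{xxx}$ with the operators
$$
J_0=D,\qquad J_1=-D^3+4\varphi D+2\varphi_x,\qquad
J_r=(J_1J_0^{-1})^rJ_0 .
$$
For a function $y$ put
$$
a=-\begin{pmatrix}0&1\\ \varphi-\lambda&0\end{pmatrix},\qquad
p[y]=\begin{pmatrix}-y_x/2&y\\ (\varphi-\lambda)y-y_{xx}/2&y_x/2\end{pmatrix}.
$$
The only nonzero entry of $Dp[y]+[a,p[y]]$ is the lower left one, and it
equals $\frac12(J_1-4\lambda J_0)y$. With the scalar product
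$\frac12\operatorname{tr}$ we therefore have, for pseudo-differential
operators,
$$
a'^*(D+\ad a)^{-1}a'=(J_1-4\lambda J_0)^{-1}
=\sum_{r\ge1}(4\lambda)^{r-1}J_r^{-1} .
$$
Since $(J_1-4\lambda J_0)(\varphi+2\lambda)=Q$, the relations (\ref{ham}) hold
with $c=0$, $b=p[-2\varphi-4\lambda]$ and $h=\varphi^2/2+2\lambda\varphi$.
Hence $J_r^{-1}$ has the form (\ref{nf}) with
$\g=sl_2(\R[\lambda]/\lambda^r)$. Its scalar product and its Hamiltonian
density are the coefficients of $(4\lambda)^{r-1}$ in
$\frac12\operatorname{tr}$ and in $h$.

Take the $m$-gap solutions with band edges $\lambda_0,\dots,\lambda_{2m}$, in
a region where $k,\omega$ are independent and no edge is zero. By the
finite-gap theory \cite{DMN} there is a monic polynomial $y(\lambda)$ of
degree $m$, smooth in $(\theta,U)$, such that
$$
(J_1-4\lambda J_0)y=0,\qquad y_t=(2\varphi+4\lambda)y_x-2\varphi_xy,\qquad
p[y]^2=-\prod_i(\lambda-\lambda_i) .
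$$
The first two equations mean that $\nabla_xp[y]=\nabla_tp[y]=0$. Expand
$v=p[y]\,\big|\prod_i(\lambda-\lambda_i)\big|^{-1/2}$ at $\lambda=0$ modulo
$\lambda^r$. Then $v^2=\pm1$, so $v$ is locally conjugate to a constant
matrix, and its centralizer in $\g$ is spanned by $v_s=\lambda^{s-1}v$,
$s=1,\dots,r$. The family is thus a Floquet family for all $m$ and $r$.
Theorem 2 gives the form (\ref{avform}) with
$$
\kappa_{ss'}=\pm4^{1-r}\,\delta_{s+s',\,r+1} .
$$
The sign is plus if $\lambda=0$ lies outside the spectrum of
$-D^2+\varphi$, and minus if it lies in a band. Up to sign and the change
described in Proposition 2, the $\mu^s$ are the first $r$ Taylor coefficients
at $\lambda=0$ of the Lyapunov exponent or of the quasimomentum,
respectively.

As a check, (\ref{ab}), (\ref{E}) and (\ref{IF}) imply in general that
$$
k^\alpha I_\alpha+\tfrac12\kappa(\mu,\mu)
=\av{c\cdot\varphi_x+\tfrac12(a,a)} .
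$$
For $r=1$ the right side is $\av\varphi/2$, the averaged momentum density of
the Magri bracket.

The averaged Poisson brackets for the individual operators $J_r$, $r\ge0$,
are known \cite{DN,Al,M02}, and the forms $J_r^{-1}$ with $r\le0$ belong to
the class of \cite{M05}. Theorem 2 treats by one formula every finite linear
combination of the forms $J_r^{-1}$, $r\in\mathbb Z$.

\begin{thebibliography}{99}

\bibitem{M05} A.Ya. Maltsev, Weakly-nonlocal symplectic structures, Whitham
method, and weakly-nonlocal symplectic structures of hydrodynamic type,
J. Phys. A 38 (2005); arXiv:nlin/0405060.

\bibitem{MN} A.Ya. Maltsev, S.P. Novikov, On the local systems Hamiltonian in
the weakly nonlocal Poisson brackets, Physica D 156 (2001), 53--80.

\bibitem{W} G.B. Whitham, Linear and Nonlinear Waves, Wiley, 1974.

\bibitem{H} W.D. Hayes, Conservation of action and modal wave action,
Proc. Roy. Soc. London A 320 (1970), 187--208.

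\bibitem{MP} A.Ya. Maltsev, M.V. Pavlov, On Whitham's averaging method,
Funct. Anal. Appl. 29 (1995); arXiv:nlin/0306053.

\bibitem{DN} B.A. Dubrovin, S.P. Novikov, Hamiltonian formalism of
one-dimensional systems of hydrodynamic type and the Bogolyubov--Whitham
averaging method, Soviet Math. Dokl. 27 (1983), 665--669.

\bibitem{M02} A.Ya. Maltsev, The averaging of nonlocal Hamiltonian structures
in Whitham's method, Int. J. Math. Math. Sci. 30 (2002), 399--434.

\bibitem{F} E.V. Ferapontov, Differential geometry of nonlocal Hamiltonian
operators of hydrodynamic type, Funct. Anal. Appl. 25 (1991), 195--204.

\bibitem{M12} A.Ya. Maltsev, Whitham's method and Dubrovin--Novikov bracket in
single-phase and multiphase cases, SIGMA 8 (2012), 103.

\bibitem{M15} A.Ya. Maltsev, On the minimal set of conservation laws and the
Hamiltonian structure of the Whitham equations, J. Math. Phys. 56 (2015);
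arXiv:1403.3935.

\bibitem{Dob} S.Yu. Dobrokhotov, Resonances in asymptotic solutions of the
Cauchy problem for the Schr\"odinger equation with rapidly oscillating
finite-zone potential, Math. Notes 44 (1988), 656--668.

\bibitem{Dor} I. Dorfman, Dirac Structures and Integrability of Nonlinear
Evolution Equations, Wiley, 1993.

\bibitem{DSK} A. De Sole, V.G. Kac, Non-local Poisson structures and
applications to the theory of integrable systems, Japan. J. Math. 8 (2013),
233--347.

\bibitem{Wi} E. Witten, Non-abelian bosonization in two dimensions,
Comm. Math. Phys. 92 (1984), 455--472.

\bibitem{CSX} Z. Chen, M. Sti\'enon, P. Xu, On regular Courant algebroids,
J. Symplectic Geom. 11 (2013), 1--24.

\bibitem{MR} A. Medina, Ph. Revoy, Alg\`ebres de Lie et produit scalaire
invariant, Ann. Sci. \'Ecole Norm. Sup. 18 (1985), 553--561.

\bibitem{Roy} N. Roy, Regular deformations of completely integrable systems,
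J. Symplectic Geom. 3 (2005); arXiv:math/0504379.

\bibitem{DT} M. Dajczer, R. Tojeiro, Commuting Codazzi tensors and the
Ribaucour transformation for submanifolds, Results Math. 44 (2003), 258--278.

\bibitem{DMN} B.A. Dubrovin, V.B. Matveev, S.P. Novikov, Non-linear equations
of Korteweg--de Vries type, finite-zone linear operators, and Abelian
varieties, Russian Math. Surveys 31:1 (1976), 59--146.

\bibitem{Al} V.L. Alekseev, On non-local Hamiltonian operators of hydrodynamic
type connected with Whitham's equations, Russian Math. Surveys 50:6 (1995),
1253--1255.

\end{thebibliography}

\end{document}
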